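\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmL}{Theorem}
\renewcommand{\thethmL}{\Alph{thmL}}
\newtheorem*{thmB}{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{situation}[thm]{Situation}
\newtheorem*{remB}{Remark}
\numberwithin{equation}{section}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cY}{\mathcal{Y}}
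\newcommand{\LW}{\mathbb{L}W}
\newcommand{\up}{\underline{p}}
\newcommand{\HHom}{\mathcal{H}om}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\pdim}{pdim}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\dv}{div}

\title[Witt vanishing for nef divisors]{A Kawamata--Viehweg vanishing theorem for Witt canonical sheaves and nef divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove relative Kawamata--Viehweg vanishing for Witt canonical sheaves and nef $\bQ$-divisors on regular $F$-finite schemes, up to a power of $p$ independent of the length of the Witt vectors. This answers a question of Tanaka and extends Baudin's Witt version of Grauert--Riemenschneider vanishing. It is the top degree case of a vanishing theorem for all de Rham--Witt sheaves on arbitrary $F$-finite schemes, whose range is optimal in the untwisted case.
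\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main results}

Over the complex numbers, Grauert--Riemenschneider vanishing is the case $D=0$ of the relative Kawamata--Viehweg theorem for nef and big divisors $D$. Both statements are false in characteristic $p>0$. One may hope to recover them by replacing the canonical sheaf with the sheaves $W_n\omega_Y$ of top de Rham--Witt forms and allowing a bounded amount of $p$-torsion. For the first statement, this question goes back to Blickle--Esnault and Chatzistamatiou--R\"ulling \cite{CR12}, and Baudin proved the following.

\begin{thmB}[{\cite[Theorem A]{Bau25}}]
Let $\pi\colon Y\to X$ be a proper birational morphism of varieties over a perfect field, with $Y$ smooth. Then the sheaves $R^j\pi_*W\omega_Y$ with $j>0$ are killed by a power of $p$. If $\dim Y\leq 3$, or if $X$ is projective with isolated singularities, then one power of $p$ kills $R^j\pi_*W_n\omega_Y$ for all $j>0$ and $n\geq1$.
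\end{thmB}

We refer to \cite{BBP26} for later developments in dimension three. For the second statement, two positivity assumptions have been treated. Tanaka proved it for ample $\bQ$-divisors \cite[Theorem 1.3]{Tan22}. Baudin proved a variant for the Witt ideals of effective semi-ample divisors \cite[Theorem B]{Bau25}. Tanaka asked whether it holds for nef and big line bundles (\cite[Remark 1.6(1)]{Tan22}, see also \cite{Lem19}). The classical reduction to the ample case replaces $D$ by $D-\epsilon E$. It is not available here: Witt vectors of length $n$ see the divisor $p^{n-1}D$, so $\epsilon$ would have to depend on $n$.

Our first theorem answers Tanaka's question, in the relative setting and for any numerical dimension $\nu$. Let $Y$ be a connected regular $F$-finite scheme, and let $d$ be the rank of $\Omega^1_Y$. For a $\bQ$-divisor $D$, Tanaka's sheaf $W_n\cO_Y(-D)$ consists of the Witt vectors $(x_0,\dots,x_{n-1})$ of rational functions with $\dv(x_t)\geq p^tD$. We set $W_n\omega_Y=W_n\Omega^d_Y$ and
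\[ W_n\omega_Y(D)=\HHom_{W_n\cO_Y}\big(W_n\cO_Y(-D),W_n\omega_Y\big),\qquad W_\infty\omega_Y(D)=\varprojlim_nW_n\omega_Y(D). \]
For example, $W_1\omega_Y(D)=\omega_Y(\lceil D\rceil)$.

\begin{thmL}\label{A}
Let $\pi\colon Y\to X$ be a proper morphism of Noetherian $F$-finite $\bF_p$-schemes, with $Y$ regular and connected, and let $Y_\eta$ be the generic fibre of $Y\to\pi(Y)$. Let $D$ be a $\pi$-nef $\bQ$-divisor whose fractional part has simple normal crossing support. Then there exists $e\geq0$ such that
\[ p^e\cdot R^j\pi_*W_n\omega_Y(D)=0\qquad\text{for all } 1\leq n\leq\infty \text{ and } j>\dim Y_\eta-\nu(D|_{Y_\eta}). \]
In particular, this holds for all $j>0$ if $D$ is $\pi$-nef and $\pi$-big.
\end{thmL}

For $\pi$ birational and $D=0$, we recover both halves of Baudin's theorem, with no assumption on the dimension or on the singularities and with no ground field.

Theorem \ref{A} is the top degree case of a statement about forms of all degrees, for which regularity is not needed. Let $L$ be a $\pi$-nef line bundle on $Y$, and write $[L]$ for its Teichm\"uller lift. For an integral closed subscheme $T\subseteq Y$, let $T_\eta$ be the generic fibre of $T\to\pi(T)$, and let $\pdim T$ be the $p$-rank of the function field of $T$ (for varieties, $\pdim T=\dim T$). Put
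\[ \delta(T)=\dim T_\eta-\nu(L|_{T_\eta}),\qquad \delta_i=\max\{\delta(T)\mid \pdim T\geq i\}, \]
where $\max\emptyset=-\infty$.

\begin{thmL}\label{B}
Let $\pi\colon Y\to X$ be any proper morphism of Noetherian $F$-finite $\bF_p$-schemes, let $L$ be a $\pi$-nef line bundle, and let $i\geq0$. Then there exists $e\geq0$ such that
\[ p^e\cdot R^j\pi_*\big(W_n\Omega^i_Y\otimes[L\otimes N]\big)=0 \]
for all $j>\delta_i$, all $1\leq n\leq\infty$ and all $\pi$-nef line bundles $N$.
\end{thmL}

For $L=\cO_Y$, the range cannot be enlarged. Let $Y_j\subseteq Y$ be the closed set of points at which the fibre of $\pi$ has dimension at least $j$.

\begin{thmL}\label{C}
Let $\pi\colon Y\to X$ be a proper morphism of varieties over a perfect field, and let $i,j\geq0$. The following are equivalent:
\begin{enumerate}
\item $\dim Y_j<i$;
\item one power of $p$ kills $R^{j'}\pi_*W_n\Omega^{i'}_Y$ for all $n\geq1$, $i'\geq i$ and $j'\geq j$.
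\end{enumerate}
\end{thmL}

For instance, if $\pi$ is birational and its exceptional locus has codimension $c$, then the vanishing holds for all $j>0$ and all $i>\dim Y-c$, not only for $i=\dim Y$.

\begin{remB}
The factor $p^e$ cannot be removed, even for $n=\infty$ (Remark \ref{integral}). We give no effective bound for $e$, and we treat neither real coefficients nor mixed characteristic.
\end{remB}

\subsection{A first application}

For an effective divisor $D$ with ideal $I_D$, let $WI_D$ be the sheaf of Witt vectors with all components in $I_D$. In \cite[Theorem B]{Bau25} and its refinement in the same paper, the cohomology of $WI_D$ is shown to be torsion below the Iitaka dimension when $D$ is semi-ample. We show that nefness is enough.

\begin{thmL}\label{D}
Let $Y$ be a smooth proper variety over a perfect field, and let $D$ be an effective nef divisor on $Y$. Then $H^j(Y,WI_D)$ is killed by a power of $p$ for all $j<\nu(D)$. In particular, in these degrees the compactly supported rigid cohomology of $Y\setminus D$ has no slope in $[0,1[$.
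\end{thmL}

\subsection{Ideas from the proof}

The proof in \cite{Bau25} rests on Artin vanishing for rigid cohomology, and so needs a morphism to an affine variety. A nef line bundle provides no such morphism, and we argue differently. Suppose that $Y$ is projective and that $L$ is nef and big. Write $aL\sim A+E$ with $A$ ample and $E$ effective. There are two steps.
\begin{enumerate}
\item Fujita vanishing shows that twisted forms vanishing along a large thickening of $E$ have no higher cohomology, once $L$ is replaced by a large Frobenius power. This passes to all $W_n$ at once, provided that we use the \emph{derived} de Rham--Witt complex of the thickening.
\item Up to a bounded power of $p$, neither the Frobenius power nor the thickening matters. Hence the higher cohomology of $Y$ is controlled by that of $E$, and we can use Noetherian induction. The induction stops because Witt $i$-forms on a scheme of dimension less than $i$ are killed by a bounded power of $p$, however singular the scheme is.
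\end{enumerate}

Several of the ideas come from earlier work. Combining Fujita vanishing with thickenings of $E$ is Keel's method \cite{Kee99}. Frobenius twists and nilpotent thickenings are used for Witt vector cohomology in \cite{BBE07} and \cite{Tan22}. Our d\'evissage is a form of Ekedahl's Nakayama lemma \cite{Eke85}. Deducing excision from derived blow-ups follows Kerz--Strunk--Tamme \cite{KST18}, and killing cohomology along a tower of covers follows Bhatt \cite{Bha12}. Descent for rational Witt differentials was studied by Ertl--Miller \cite{EM19}; we need statements that are uniform in $n$, and prove them in Section \ref{prelim}. Root stacks replace Kawamata covers as in Matsuki--Olsson \cite{MO05}. Over $\mathbb{C}$, numerical vanishing theorems involving the Du Bois complex appear in \cite{NV26}.

\subsection{Notations}

\begin{itemize}
\item Schemes are separated, Noetherian and $F$-finite over $\bF_p$. A variety is an integral scheme of finite type over a perfect field. An alteration is a proper, surjective, generically finite morphism of integral schemes.
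\item For $T$ integral with function field $K$, we define $\pdim T$ by $[K:K^p]=p^{\pdim T}$. In general, we take the maximum over the components. By Kunz \cite{Kun76}, our schemes are excellent, and $\pdim$ drops strictly on proper closed subsets of an integral scheme. Thus $\dim T\leq\pdim T$. Alterations preserve $\pdim$.
\item $W_n\Omega^i$ is Illusie's de Rham--Witt sheaf \cite{Ill79}, with its operators $R,F,V,d$. We put $W_0=0$, $W_\infty=W$ and $\Fil^sW_n\Omega^i=\ker(W_n\Omega^i\to W_s\Omega^i)$. We write $F_*$ for restriction of scalars along the absolute Frobenius.
\item For a line bundle $M$, the invertible $W_n\cO$-module $[M]$ is obtained by taking Teichm\"uller lifts of transition functions. We have $F_*\cG\otimes[M]=F_*(\cG\otimes[M^p])$.
\item Relatively nef means nef on every fibre. For a nef line bundle $L$ on an integral proper scheme over a field, $\nu(L)$ is the largest $t$ such that $L^t\cdot S>0$ for some integral closed $S$ of dimension $t$. It is invariant under pullback by alterations.
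\item For a family of groups or sheaves, $M_\lambda\sim0$ means that one power of $p$ kills every $M_\lambda$. A family of maps of complexes is an \emph{isogeny} if the cones satisfy $H^j\sim0$ for each $j$. The exponent may depend on $j$. Isogenies satisfy the two-out-of-three property.
\end{itemize}

\section{Preliminaries on Witt theory}\label{prelim}

Throughout this section, $i\geq0$ is fixed, and all families are indexed by $1\leq n<\infty$.

\subsection{Derived de Rham--Witt sheaves}

\begin{lem}\label{devissage}
Fix $0\leq s<n$, and consider functors sending a smooth $\bF_p$-algebra $B$ to a $W_n(B)$-module. Let $\cC$ be the smallest class of such functors that contains $0$ and $F^t_*\Omega^{i'}$ for all $t\geq0$ and $i'\leq i$, and is closed under extensions and cokernels of injective maps. Then $\Fil^sW_n\Omega^i\in\cC$.
\end{lem}

\begin{proof}
The class $\cC$ is stable under $F_*$. We have $B_1\Omega^0=0$ and natural exact sequences
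\[ 0\to B_1\Omega^{i'}\to Z_1\Omega^{i'}\xrightarrow{C}\Omega^{i'}\to0,\qquad 0\to Z_1\Omega^{i'}\to F_*\Omega^{i'}\xrightarrow{d}B_1\Omega^{i'+1}\to0. \]
By induction on $i'$, we get $B_1\Omega^{i'}\in\cC$ for $i'\leq i$. The iterated boundaries and cycles $B_t\Omega^{i'}\subseteq Z_t\Omega^{i'}\subseteq F^t_*\Omega^{i'}$ are extensions of $B_{t-1}\Omega^{i'}$ and $Z_{t-1}\Omega^{i'}$ by $F^{t-1}_*B_1\Omega^{i'}$, so they also lie in $\cC$. Finally, $\Fil^sW_n\Omega^i$ is an iterated extension of the $\mathrm{gr}^t=\Fil^tW_{t+1}\Omega^i$, and \cite[I.3.9]{Ill79} gives natural exact sequences
\begin{equation}\label{gr}
0\to F^t_*\Omega^i/B_t\Omega^i\xrightarrow{V^t}\mathrm{gr}^t\to F^t_*\Omega^{i-1}/Z_t\Omega^{i-1}\to0.
\end{equation}
This proves the lemma.
\end{proof}

For an animated $\bF_p$-algebra $B$, we define the $W_n(B)$-module $\LW_n\Omega^i_B$ by left Kan extension from polynomial algebras. Concretely, one applies $W_n\Omega^i$ termwise to a simplicial polynomial model of $B$. Thus $\LW_1\Omega^i_B=\wedge^i\bL_B$, where $\bL_B$ is the cotangent complex over $\bF_p$. We define $\Fil^s\LW_n\Omega^i_B$ in the same way. By Lemma \ref{devissage}, it is built from the $F^t_*\wedge^{i'}\bL_B$ by finitely many extensions and cones, naturally in $B$. We use the following standard properties.
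\begin{itemize}
\item The formation of $\LW_n\Omega^i$ commutes with \'etale base change. It therefore defines a quasi-coherent complex of $W_n\cO$-modules in degrees $\leq0$ on derived schemes and Deligne--Mumford stacks. In the underived case, its $\cH^0$ is $W_n\Omega^i$.
\item A regular domain $B$ is a filtered colimit of smooth algebras, by Popescu's theorem. Hence $\LW_n\Omega^i_B=W_n\Omega^i_B$, and Illusie's exact sequences hold for $B$. The outer terms of \eqref{gr} are flat over $B$, so $W_n\Omega^i_B$ injects into its generic stalk. They vanish if $i>\pdim B$, and then $W_n\Omega^i_B=0$.
\item If $B$ is Noetherian and $F$-finite, then $\wedge^i\bL_B$ has finitely generated cohomology modules. Indeed, $B$ is a quotient of a regular $F$-finite ring \cite[Remark 13.6]{Gab04}.
\end{itemize}

Let $\varphi\colon W_n\Omega^i\to F_*W_n\Omega^i$ be the pullback by the absolute Frobenius, and let $v=VR\colon F_*W_n\Omega^i\to W_n\Omega^i$. Both maps are linear and commute with $R$. Since $R\varphi=p^iF$, we have
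\begin{equation}\label{frob}
v\varphi=\varphi v=p^{i+1}.
\end{equation}
The same holds for $\LW_n\Omega^i$, so $\varphi$ is an isogeny.

We write $C(T)=R\Gamma(T,\LW_n\Omega^i_T)$. For $Z\subseteq T$ closed, $C(T,Z)$ denotes the fibre of $C(T)\to C(Z)$.

\subsection{Thickenings and excision}

\begin{lem}\label{nil}
Let $T$ be a derived scheme whose truncation is Noetherian and whose homotopy sheaves are coherent. Let $T_{\mathrm{red}}$ be the reduction of its truncation. Then $C(T)\to C(T_{\mathrm{red}})$ is an isogeny.
\end{lem}

\begin{proof}
By a finite \v{C}ech complex, we may assume that $T=\Spec B$. Put $\bar B=(\pi_0B)_{\mathrm{red}}$ and fix $a\geq0$. By the Noetherian hypothesis, $\bar B$ is obtained from $B$ by attaching finitely many cells in each dimension. Let $B\to B'\to\bar B$ be the stage containing the cells of dimension at most $a+2$. Then $B'$ is a compact $B$-algebra, $\pi_0B'=\bar B$, and $\pi_a\LW_n\Omega^i_{B'}=\pi_a\LW_n\Omega^i_{\bar B}$.

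The colimit of $B$ along Frobenius is discrete \cite[Proposition 11.6]{BS17}, so it is the perfection of $\bar B$. By compactness, the map from $B'$ to this colimit factors through a finite stage. We obtain $\psi\colon B'\to B$ such that $B\to B'\to B$ is $\varphi^r$ for some $r$. The composite $B'\xrightarrow{\psi}B\to\bar B$ equals $B'\to\bar B\xrightarrow{\varphi^r}\bar B$, because $\bar B$ is discrete and $\pi_0B\to\pi_0B'$ is surjective.

Thus the map $\pi_a\LW_n\Omega^i_B\to\pi_a\LW_n\Omega^i_{\bar B}$ has kernel killed by $\varphi^r$, and its image contains that of $\varphi^r$. By \eqref{frob}, its kernel and cokernel are killed by $p^{r(i+1)}$.
\end{proof}

In particular, up to isogeny $C(T,Z)$ depends only on the closed set $Z$.

\begin{prop}\label{excision}
Let $g\colon T'\to T$ be a proper morphism of schemes which is an isomorphism outside a closed subset $Z\subseteq T$. Then $C(T,Z)\to C(T',g^{-1}Z)$ is an isogeny.
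\end{prop}

\begin{proof}
The statement is local on $T$, so in the first three steps we assume that $T$ is affine.

\emph{Step 1: $T'=T\times_{\bA^{r+1}}\widetilde{\bA}$, where $\widetilde\bA$ is the blow-up of $\bA^{r+1}_{\bF_p}$ at the origin, and $T\to\bA^{r+1}$ is given by functions whose zero set $Z_0$ lies in $Z$.}
For an animated $\bF_p[x_0,\dots,x_r]$-algebra $B$, put $S=\Spec B$. Taking derived fibre products over $\bA^{r+1}$, we have a map
\[ C(S,\,S\times\{0\})\to C(S\times\widetilde\bA,\,S\times\bP^r). \]
If $B$ is a polynomial algebra over $\bF_p[x_0,\dots,x_r]$, this is an isomorphism by the blow-up formula for smooth centres \cite[Ch.~IV, \S1]{Gro85}. Both sides are computed by finite \v{C}ech complexes, so they commute with sifted colimits in $B$. Hence the map is always an isomorphism. By Lemma \ref{nil}, $C(T,Z_0)\to C(T',g^{-1}Z_0)$ is an isogeny. The same holds with $Z$ in place of $T$, and we conclude by taking fibres.

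\emph{Step 2: $g$ is a closed immersion.}
For a scheme $S$ over $T$, let $\Delta(S)$ be the fibre of $C(S,S_Z)\to C(S_{T'},S_{T'\cap Z})$. It vanishes if $S\to T$ factors through $T'$ or through $Z$. Choose generators of the ideals $I_{T'}$ and $I_Z$, and let $S$ be the scheme of Step 1 attached to all of them together. Step 1, applied to $T$ and to $T'$, shows that $\Delta(T)\to\Delta(S)$ is an isogeny.

On the standard chart of $S$ attached to a generator $f\in I_{T'}$, every $f'\in I_Z$ becomes a multiple of $f$. Since $ff'$ is nilpotent, $f'$ is nilpotent on this chart. So the reduction of the chart maps to $Z$. In the same way, the reductions of the other charts map to $T'$. By the \v{C}ech complex, $\Delta(S_{\mathrm{red}})=0$, and Lemma \ref{nil} concludes.

\emph{Step 3: $g$ is a blow-up with centre in $Z$.}
Then $T'$ is a closed subscheme of a scheme as in Step 1, and equals it away from $Z$. Apply Steps 1 and 2.

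\emph{Step 4: the general case.}
By \cite[Tag 081T]{Stacks}, some blow-up $T''\to T$ with centre in $Z$ factors through $T'$. By Step 3, the kernel of $g^*$ on cohomology is $\sim0$. This applies to every $g$ as in the statement, and in particular to $T''\to T'$. Since the pullback from $T$ to $T''$ is an isogeny, the cokernel of $g^*$ is also $\sim0$.
\end{proof}

\subsection{A local vanishing}

\begin{lem}\label{trace}
Let $B$ be an $\bF_p$-algebra, and let $f\in B[x]$ be monic of degree $r\geq1$. Then the kernel of $\pi_a\LW_n\Omega^i_B\to\pi_a\LW_n\Omega^i_{B[x]/(f)}$ is killed by $r$.
\end{lem}

\begin{proof}
Let $P=\bF_p[c_1,\dots,c_r]$, and now let $f=x^r+c_1x^{r-1}+\dots+c_r$ be the universal polynomial. Let $Q$ be a polynomial algebra over $P$. Then $Q[x]/(f)$ is a polynomial algebra over $\bF_p$. Cover $\bP^1_Q$ by $\bA^1_Q$ and the complement of $V(f)$. The \v{C}ech boundary and the projective bundle formula \cite[Ch.~I, \S4]{Gro85} give a map
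\[ W_n\Omega^i_{Q[x]}\to H^1(\bP^1_Q,W_n\Omega^{i+1})\cong W_n\Omega^i_Q,\qquad\alpha\mapsto\partial(\alpha\,\dlog[f]). \]
It is natural in $Q$. On $W_n\Omega^i_Q$ it is multiplication by $\pm r$, because $\dlog[f]$ represents $\pm c_1(\cO(r))$.

The kernel of $W_n\Omega^*_{Q[x]}\to W_n\Omega^*_{Q[x]/(f)}$ is the differential ideal generated by the elements $V^t[bf]$. The form $V^t[bf]\,\dlog[f]=V^t([b]\,d[f])$ is regular on $\bA^1_Q$, and so is its differential $dV^t[bf]\,\dlog[f]$. Hence our map factors through $W_n\Omega^i_{Q[x]/(f)}$.

Now take the left Kan extension to all $P$-algebras, using that $P[x]/(f)$ is flat over $P$. We obtain a map $\LW_n\Omega^i_{B[x]/(f)}\to\LW_n\Omega^i_B$ whose composite with the pullback is $\pm r$.
\end{proof}

We use the following form of Gabber's weak local uniformization theorem \cite[Exp.~VII, Th\'eor\`eme 1.1 and Exp.~II, Th\'eor\`eme 3.2.1]{ILO14}. Let $T$ be an integral excellent Noetherian scheme. Then there is an alteration $T'\to T$ which, Zariski locally on $T'$, factors through regular integral schemes that are of finite type, dominant and generically finite over $T$. For varieties, de Jong's theorem \cite{dJ96} is enough.

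\begin{prop}\label{local}
Let $T$ be a scheme. If $j<0$ or $i>\pdim T$, then $H^j(C(T))\sim0$. In particular, $\LW_n\Omega^i_T\to W_n\Omega^i_T$ is an isogeny.
\end{prop}

\begin{proof}
We use induction on $d=\pdim T$, the empty scheme being trivial. Put $J=\bZ$ if $i>d$, and $J=\bZ_{<0}$ otherwise. Note that $J-1\subseteq J$. The induction hypothesis and Proposition \ref{excision} give the following.
\begin{itemize}
\item[($*$)] Suppose that $g$ is proper and is an isomorphism outside $Z$, and that $\pdim Z$ and $\pdim g^{-1}Z$ are less than $d$. Then for $j\in J$, the kernel and cokernel of $g^*$ on $H^j(C(-))$ are $\sim0$.
\end{itemize}
By a \v{C}ech complex, we may assume that $T=\Spec B$. By Lemma \ref{nil} and ($*$), applied to the disjoint union of the components, we may assume that $B$ is a domain. Fix $j\in J$.

We claim that for any alteration $T'\to T$, the kernel of $H^j(C(T))\to H^j(C(T'))$ is $\sim0$. Write the extension of function fields as a tower of simple extensions, and rescale the generators. This gives domains $B=B_0\subseteq\dots\subseteq B_l$, where $B_{t+1}=B_t[x]/(f_t)$ with $f_t$ monic, and $B_l$ has the same function field as $T'$. Choose an integral $T''$ which is proper and birational over both $T'$ and $\Spec B_l$. By Lemma \ref{trace} and ($*$), the kernel of the pullback from $T$ to $T''$ is $\sim0$. The claim follows.

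Now choose a tower $T_{d+1}\to\dots\to T_0=T$ of alterations as in Gabber's theorem. Locally, each $g\colon T_{l+1}\to T_l$ factors through a regular scheme with $\pdim=d$. On such a scheme, $\cH^t(\LW_n\Omega^i)=0$ for $t\in J$. Therefore
\[ g^{-1}\cH^t(\LW_n\Omega^i_{T_l})\to\cH^t(\LW_n\Omega^i_{T_{l+1}}) \]
is zero for $t\in J$. The hypercohomology spectral sequence filters $H^j(C(T_l))$ in $d+1$ steps, with graded pieces that are subquotients of $H^u(T_l,\cH^{j-u})$ for $0\leq u\leq d$. Since $j-u\in J$, each $g^*$ is zero on the graded pieces. Hence $H^j(C(T))\to H^j(C(T_{d+1}))$ is zero, and the claim finishes the induction.

The last assertion follows by applying the case $j<0$ to a finite affine cover.
\end{proof}

\section{Witt vanishing for nef line bundles}

\subsection{First reductions}

To handle $\bQ$-divisors later, we allow a root stack. For Theorems \ref{B}, \ref{C} and \ref{D}, one can take $m=1$ and $\cY=Y$ throughout.

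\begin{situation}\label{setup}
We have a proper morphism $\pi\colon Y\to X$ with $X$ affine, an integer $i\geq0$, and an integer $m\geq1$ prime to $p$. We let $\rho\colon\cY\to Y$ be the stack of $m$-th roots of finitely many effective Cartier divisors. We have a line bundle $\cL$ on $\cY$ such that $\cL^m=\rho^*L$, where $L$ is $\pi$-nef.
\end{situation}

If the divisors have equations $t_1,\dots,t_l$ on $\Spec B\subseteq Y$, then over this open set $\cY$ is the quotient of $\Spec B[z_1,\dots,z_l]/(z_\alpha^m-t_\alpha)$ by $\mu_m^l$. So $\cY$ is a Deligne--Mumford stack, flat over $Y$. After any base change, $\rho_*$ preserves coherence and has no higher direct images on quasi-coherent $W_n\cO$-modules.

From now on, families are indexed by $\lambda=(U,N,s,n)$. Here $U\subseteq X$ is an affine open subset, $N$ is a $\pi$-nef line bundle on $Y$, and $0\leq s<n\leq\infty$. Let $T$ be proper over $Y$, possibly derived as in Lemma \ref{nil}. Put $\cT=T\times_Y\cY$, and for $n<\infty$ define
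\[ K_\lambda(T)=R\Gamma\big(\cT_U,\ \Fil^s\LW_n\Omega^i_{\cT}\otimes[\cL\otimes N]\big). \]
For $n=\infty$, take the derived limit over $n$. For $E\subseteq T$ closed, $K_\lambda(T,E)$ is the fibre of $K_\lambda(T)\to K_\lambda(E)$.

\begin{lem}\label{twisted}
In Situation \ref{setup}, the following hold.
\begin{enumerate}
\item Lemma \ref{nil} and Proposition \ref{excision} hold for $K_\lambda$ in place of $C$.
\item If $\pdim T<i$, then $H^j(K_\lambda(T))\sim0$ for all $j$.
\item Replacing $\LW_n\Omega^i$ by $W_n\Omega^i$ changes $K_\lambda(Y)$ by an isogeny.
\item Replacing $\cL\otimes N$ by $(\cL\otimes N)^p$ changes $K_\lambda(T,E)$ by an isogeny.
\end{enumerate}
\end{lem}

\begin{proof}
Push the untwisted complexes $\LW_n\Omega^i_\cT$ forward to $\cY$. Each statement concerns a map between fibres of such complexes. Its cone $\cG_n$ is a quasi-coherent complex of $W_n\cO_\cY$-modules, and does not depend on $U$ or $N$.

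Let $Y'\to\cY$ be an affine \'etale atlas. The sections of the pushforward over $Y'$ are $C(T\times_YY')$. Since $Y'\to Y$ is flat and quasi-finite, the results of Section \ref{prelim} show that $\cH^t(\cG_n)\sim0$ for each $t$. Tensoring with an invertible module preserves the exponent. Moreover, the quasi-coherent cohomological dimension of $\cY_U$ is bounded independently of $U$ and $n$, by the number of affine opens needed to cover $Y$. This proves the lemma for $s=0$ and $n<\infty$. The other indices follow by taking the fibres of the restriction maps and by the Milnor sequence.
\end{proof}

\subsection{Cutting by a section}

We use Fujita's vanishing theorem over a Noetherian ring \cite[Theorem 1.5]{Kee03}. If $T$ is projective over a Noetherian ring, $A$ is ample and $\cG$ is coherent, then for all large $u$ we have $H^j(T,\cG\otimes A^u\otimes M)=0$ for all $j>0$ and all nef $M$.

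\begin{prop}\label{key}
In Situation \ref{setup}, let $T$ be a scheme which is proper over $Y$ and projective over $X$. Let $A$ be an ample line bundle on $T$, and let $h\colon T\to\bP^\delta_X$ be an $X$-morphism. Let $E$ be the zero set of a section
\[ \sigma\in H^0\big(T,\ L^a\otimes A^{-1}\otimes h^*\cO(c)\big),\qquad a\geq0,\ c\in\bZ. \]
Then $H^j(K_\lambda(T,E))\sim0$ for all $j>\delta$.
\end{prop}

\begin{proof}
Cover $T$ by $t_0+1$ affine opens, and consider the finitely many coherent sheaves
\[ \cG=\rho_*\big(\cH^{-t}(\wedge^{i'}\bL_\cT)\otimes\cL^w\big),\qquad 0\leq t\leq t_0,\quad 0\leq i'\leq i,\quad 0\leq w<m. \]
Apply Fujita vanishing over the standard charts of $\bP^\delta_X$. We find $u\geq1$ such that $R^jh_*(\cG\otimes A^u\otimes M)=0$ for all these $\cG$, all $j>0$ and all $h$-nef $M$. Then $H^j(T_U,\cG\otimes A^u\otimes M)=0$ for $j>\delta$. The sheaves $\cH^{-t}$ with $t>t_0$ contribute only in negative degrees, and nonnegative powers of $\cL^m=\rho^*L$ can be absorbed into $M$. Hence
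\begin{equation}\label{fujita}
R\Gamma\big(\cT_U,\ \wedge^{i'}\bL_\cT\otimes\cL^w\otimes A^u\otimes M\big)\in D^{\leq\delta}
\end{equation}
for all $i'\leq i$, all $w\geq0$, all $U$ and all $h$-nef $M$.

Put $I=(A\otimes L^{-a}\otimes h^*\cO(-c))^u$, and let $E'$ be the derived zero locus of $\sigma^u\colon I\to\cO_T$. We use the same letter for its preimage in $\cT$. For $i'\leq i$, let $\cQ^{i'}$ be the fibre of $\wedge^{i'}\bL_\cT\to\wedge^{i'}\bL_{E'}$.

We have $\bL_{E'/\cT}=I|_{E'}[1]$, whose $b$-th exterior power is $I^b|_{E'}[b]$. So $\wedge^{i'}\bL_{E'}$ has a finite filtration starting with $\wedge^{i'}\bL_\cT|_{E'}$, whose other graded pieces are $\wedge^{i'-b}\bL_\cT\otimes I^b|_{E'}[b]$ for $1\leq b\leq i'$. Since $\cO_{E'}$ is the cone of $I\to\cO$, the complex $\cQ^{i'}$ is an iterated extension of complexes
\[ \wedge^{i''}\bL_\cT\otimes I^b[t],\qquad i''\leq i,\quad 1\leq b\leq i+1,\quad t\geq0. \]
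The point is that $b$ is positive and bounded.

Fix a power $q$ of $p$ with $q\geq mau(i+1)$. For $w\geq q$ and $1\leq b\leq i+1$, we have
\[ I^b\otimes(\cL\otimes N)^w=\cL^{w-maub}\otimes A^u\otimes\big(A^{u(b-1)}\otimes N^w\otimes h^*\cO(-cub)\big). \]
The exponent of $\cL$ is nonnegative and the last factor is $h$-nef. By \eqref{fujita}, for all $t\geq0$,
\[ R\Gamma\big(\cT_U,\ F^t_*\cQ^{i'}\otimes[\cL\otimes N]^q\big)=R\Gamma\big(\cT_U,\ \cQ^{i'}\otimes(\cL\otimes N)^{qp^t}\big)\in D^{\leq\delta}. \]

Let $K'_\lambda$ be the complex $K_\lambda(T,E')$ formed with $(\cL\otimes N)^q$ in place of $\cL\otimes N$. As $D^{\leq\delta}$ is closed under extensions and cones, Lemma \ref{devissage} gives $K'_\lambda\in D^{\leq\delta}$ whenever $n<\infty$. The fibre of the transition map from level $n+1$ to level $n$ is $K'_{(U,N,n,n+1)}$, so the transition maps are surjective on $H^\delta$. Hence $K'_\lambda\in D^{\leq\delta}$ for $n=\infty$ as well. Finally, $K'_\lambda$ is isogenous to $K_\lambda(T,E)$ by parts (1) and (4) of Lemma \ref{twisted}.
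\end{proof}

The next lemma produces the morphism $h$.

\begin{lem}\label{fibration}
Let $T\subseteq Y$ be integral and closed, and put $\delta=\delta(T)$. There exist a proper birational morphism $g\colon T'\to T$, with $T'$ integral and projective over $X$, and an $X$-morphism $h\colon T'\to\bP^\delta_X$, such that $L$ has positive top self-intersection on the generic fibre of $T'\to h(T')$.
\end{lem}

\begin{proof}
By Chow's lemma, we may assume that $T$ is projective over $X$. Let $\kappa$ be the function field of $\pi(T)$, and put $\nu=\nu(L|_{T_\eta})$. Choose a finite surjective morphism $T_\eta\to\bP^{\nu+\delta}_\kappa$, given by sections $x_0,\dots,x_{\nu+\delta}$ of an ample line bundle $A_0$. Then $L^\nu\cdot A_0^\delta>0$.

Let $T'$ be the closure of the graph of the rational map $(x_0:\dots:x_\delta)$ from $T$ to $\bP^\delta_X$. On $T'_\eta$ we have $h^*\cO(1)=A_0(-\Sigma)$, where the Cartier divisor $\Sigma$ maps into the base locus $V(x_0,\dots,x_\delta)\subseteq T_\eta$. This locus has dimension less than $\nu$, so $L^\nu\cdot\Sigma$ is numerically trivial. Therefore
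\[ L^\nu\cdot h^*\cO(1)^\delta=L^\nu\cdot A_0^\delta>0. \]
The map $T'_\eta\to\bP^\delta_\kappa$ is surjective, its generic fibre has dimension $\nu$, and the left-hand side is the top self-intersection of $L$ on that fibre.
\end{proof}

\subsection{Proof of the vanishing}

\begin{thm}\label{main}
In Situation \ref{setup}, let $Z\subseteq Y$ be closed. Then $H^j(K_\lambda(Y,Z))\sim0$ for all $j>\delta_i$.
\end{thm}

\begin{proof}
Fix $j>\delta_i$. We show by Noetherian induction that $H^j(K_\lambda(S,Z))\sim0$ for all closed $S$ with $Z\subseteq S\subseteq Y$. By Lemma \ref{twisted}(1), the scheme structures play no role. The case $S=Z$ is trivial. Otherwise, let $T$ be a component of $S$ not contained in $Z$, and let $S'$ be the union of $Z$ and the other components.

It is enough to find a closed set $E$ with $T\cap S'\subseteq E\subsetneq T$ and $H^j(K_\lambda(T,E))\sim0$. Indeed, $K_\lambda(S,E\cup S')$ is isogenous to $K_\lambda(T,E)$ by excision. We can then apply the induction hypothesis to $E\cup S'$ and use the exact triangle
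\[ K_\lambda(S,E\cup S')\to K_\lambda(S,Z)\to K_\lambda(E\cup S',Z). \]

If $\pdim T<i$, then $E=T\cap S'$ works by Lemma \ref{twisted}(2). Assume that $\pdim T\geq i$, so that $\delta(T)\leq\delta_i<j$. Take $g\colon T'\to T$ and $h$ as in Lemma \ref{fibration}, and let $A$ be an ample line bundle on $T'$. Choose a closed set $E_0\subsetneq T$ which contains $T\cap S'$ and outside which $g$ is an isomorphism. Let $\mathcal J$ be the ideal of $g^{-1}E_0$.

On the generic fibre of $h$, the sheaf $\mathcal J\otimes A^{-1}$ has rank one, and $L$ is nef with positive top self-intersection. By asymptotic Riemann--Roch for nef line bundles, $h_*(\mathcal J\otimes A^{-1}\otimes L^a)\neq0$ for large $a$. For large $c$, we therefore find a nonzero section $\sigma$ of $L^a\otimes A^{-1}\otimes h^*\cO(c)$ which vanishes on $g^{-1}E_0$.

Put $E=g(V(\sigma))$. Then $E_0\subseteq E\subsetneq T$ and $g^{-1}E=V(\sigma)$ as sets. By excision, $K_\lambda(T,E)$ is isogenous to $K_\lambda(T',V(\sigma))$. We conclude by Proposition \ref{key}.
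\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
By quasi-compactness, we may assume that $X$ is affine. Apply Theorem \ref{main} with $\cY=Y$, $Z=\emptyset$ and $s=0$, together with Lemma \ref{twisted}(3). We find that one power of $p$ kills $H^j(Y_U,W_n\Omega^i_Y\otimes[L\otimes N])$ for all $U$, $N$ and $1\leq n\leq\infty$. For $n=\infty$, we use that a surjective system of quasi-coherent sheaves has no higher derived limits. Only finitely many $j$ matter, and the theorem follows by sheafifying in $U$.
\end{proof}

\section{Witt--Kawamata--Viehweg vanishing}

\subsection{Witt canonical sheaves of $\bQ$-divisors}

Let $Y$ be regular and connected, with function field $K$ and $d=\pdim Y$. Since $W_n\omega_Y$ injects into its generic stalk, $W_n\omega_Y(D)$ is the sheaf of those $\alpha\in W_n\Omega^d_K$ such that $\alpha\cdot W_n\cO_Y(-D)\subseteq W_n\omega_Y$.

\begin{lem}\label{root}
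Let $D$ be a $\bQ$-divisor whose fractional part has simple normal crossing support, and assume that $mD$ is integral for some $m$ prime to $p$. Let $\rho\colon\cY\to Y$ be the stack of $m$-th roots of the components of the fractional part, and put $\cL=\cO_\cY(\rho^*D)$. Then for all $n<\infty$,
\[ \rho_*\big(W_n\Omega^d_\cY\otimes[\cL]\big)=W_n\omega_Y(D) \]
as subsheaves of $W_n\Omega^d_K$.
\end{lem}

\begin{proof}
Both sides commute with \'etale localization and with twisting by integral divisors. So we may assume that $Y=\Spec B$ is strictly local and that $mD=\sum a_\alpha\dv(t_\alpha)$, where $a_\alpha\geq0$ and $t_1,\dots,t_l$ is part of a regular system of parameters. The ring $B'=B[t_1^{1/m},\dots,t_l^{1/m}]$ is regular, and its fraction field $K'$ is Galois over $K$ with group $G=\mu_m^l$. Let $\tau\colon W_n\Omega^*_{K'}\to W_n\Omega^*_K$ be the average over $G$.

We have $(W_n\Omega^*_{B'})^G=W_n\Omega^*_B$. For $n=1$, this is seen in a basis of $\Omega^1_B$ containing the $dt_\alpha$. The general case follows by Lemma \ref{devissage}, since taking $G$-invariants is exact.

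Put $z=\prod t_\alpha^{a_\alpha/m}$. The left-hand side of the lemma consists of the $\alpha\in W_n\Omega^d_K$ with $[z]\alpha\in W_n\Omega^d_{B'}$. Moreover, $W_n\cO_Y(-D)=\tau([z]W_nB')$. It is therefore enough to show that, for $\alpha\in W_n\Omega^d_{K'}$,
\[ \alpha\in W_n\Omega^d_{B'}\iff\tau(\alpha\cdot W_nB')\subseteq W_n\Omega^d_B. \]
The direct implication is clear. We prove the converse by induction on $n$. For $n=1$, it is trace duality for the tame extension $B\subseteq B'$.

For the inductive step, we use that in top degree there is an exact sequence
\[ 0\to W_{n-1}\Omega^d\xrightarrow{\up}W_n\Omega^d\xrightarrow{F^{n-1}}\Omega^d\to0, \]
where $\up R=p$, and that $V^{n-1}=\up^{n-1}C^{n-1}$ on $\Omega^d$ \cite[I.3.3, I.3.4, I.3.11]{Ill79}. Comparing this sequence for $B$ and for $K$, we see that $\up\gamma$ is regular if and only if $\gamma$ is.

Put $\beta=F^{n-1}\alpha$. For all $b\in B'$, the form
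\[ \tau(\alpha\cdot V^{n-1}b)=\up^{n-1}C^{n-1}\tau(b\beta) \]
is regular, so $C^{n-1}\tau(b\beta)\in\Omega^d_B$. The operator $C^{n-1}$ identifies $F^{n-1}_*\Omega^d_B$ with $\Hom_B(F_*^{n-1}B,\Omega^d_B)$. As $b$ can be multiplied by any element of $B$, we get $\tau(b\beta)\in\Omega^d_B$ for all $b$. By the case $n=1$, the form $\beta$ is regular.

After subtracting a regular form from $\alpha$, we may thus assume that $\alpha=\up\gamma$. Then $\tau(\alpha b)=\up\,\tau(\gamma\cdot Rb)$ for all $b\in W_nB'$, so $\gamma$ is regular by induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
We first compare $D$ with $pD$. The map $\varphi$ sends $W_n\cO_Y(-D)$ into $W_n\cO_Y(-pD)$, and $v$ goes the other way. For $b\in W_n(K)$ and $\alpha\in W_n\Omega^d_K$, we have
\[ b\cdot v(\alpha)=v(\varphi(b)\alpha),\qquad p^{d+1}\varphi(\alpha)\cdot b=\varphi\big(p^d\alpha\cdot v(b)\big). \]
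Hence we obtain maps of abelian sheaves
\[ v\colon W_n\omega_Y(pD)\to W_n\omega_Y(D),\qquad p^{d+1}\varphi\colon W_n\omega_Y(D)\to W_n\omega_Y(pD). \]
They commute with $R$, and both composites equal $p^{2d+2}$. So the theorem for $pD$ implies the theorem for $D$, including the case $n=\infty$.

We may therefore assume that $mD$ is integral for some $m$ prime to $p$, and that $X$ is affine. Apply Theorem \ref{main} to the pair $(\cY,\cL)$ of Lemma \ref{root}, with $L=\cO_Y(mD)$, $i=d$ and $Z=\emptyset$. The only integral closed $T\subseteq Y$ with $\pdim T\geq d$ is $Y$ itself, so $\delta_d=\dim Y_\eta-\nu(D|_{Y_\eta})$. Lemma \ref{root} also shows that the system $W_n\omega_Y(D)$ is surjective. We conclude as in the proof of Theorem \ref{B}.
\end{proof}

\subsection{Optimality}

\begin{proof}[Proof of Theorem \ref{C}]
Take $L=\cO_Y$, so that $\delta(T)=\dim T_\eta$. Every $T$ with $\delta(T)\geq j$ lies in $Y_j$, and every component $T$ of $Y_j$ satisfies $\delta(T)\geq j$. Thus (1) means that $\delta_i<j$, and it implies (2) by Theorem \ref{B}.

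Conversely, assume that $i'=\dim Y_j\geq i$. Choose a component $T$ of $Y_j$ of dimension $i'$ for which $j'=\delta(T)$ is maximal. Then $j'=\delta_{i'}\geq j$. Shrinking $X$, we may assume that it is affine and that $S=\pi(T)$ is smooth and nonempty. By Theorem \ref{main} with $Z=T$ and by Proposition \ref{local}, the cokernel of
\[ H^{j'}(Y,W_n\Omega^{i'}_Y)\to H^{j'}(T,W_n\Omega^{i'}_T) \]
is $\sim0$. It remains to show that the target is not $\sim0$.

Choose an integral $T_1$ with a proper birational morphism $T_1\to T$ and an alteration $T_1\to\bP^{j'}_S$. Since $i'=\dim T$, Propositions \ref{excision} and \ref{local} allow us to replace $T$ by $T_1$. Let $T_2\to T_1$ be a smooth alteration \cite{dJ96}. By the trace map \cite[Lemma 5.1.9]{Bau25}, the pullback
\[ H^0(S,W_n\omega_S)\cong H^{j'}(\bP^{j'}_S,W_n\Omega^{i'})\to H^{j'}(T_1,W_n\Omega^{i'})\to H^{j'}(T_2,W_n\Omega^{i'}) \]
has kernel killed by the degree of $T_2\to\bP^{j'}_S$. As $S$ is affine, $H^0(S,W_n\omega_S)$ is not killed by $p^{n-1}=\up^{n-1}R^{n-1}$. So (2) fails.
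\end{proof}

\begin{rem}\label{integral}
One cannot take $e=0$, even for $n=\infty$.

For Theorem \ref{A}, take a resolution for which $R^1\pi_*\omega_Y$ is not nilpotent under the Cartier operator \cite{BBK23}. The sequence $0\to W\omega_Y\xrightarrow{p}W\omega_Y\to\omega_Y^{\mathrm{perf}}\to0$ of \cite[\S2.2]{Bau25} shows that some $R^j\pi_*W\omega_Y$ with $j>0$ is nonzero.

For Theorem \ref{B}, take a smooth projective surface $Y$ with an ample line bundle $A$ such that $H^1(Y,A^{-1})\neq0$ \cite{Ray78}. Replacing $A$ by a Frobenius power, we may assume that $H^1(Y,A^{-p})=0$. The sequence $0\to\cO_Y\to F_*\cO_Y\to B_1\Omega^1_Y\to0$ then gives $H^0(Y,\Omega^1_Y\otimes A^{-p})\neq0$. By Serre duality, $H^2(Y,\Omega^1_Y\otimes A^p)\neq0$, and this group is a quotient of $H^2(Y,W\Omega^1_Y\otimes[A^p])$. So the integral Nakano-type vanishing asked for in \cite[Remark 1.6(2)]{Tan22} is false.
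\end{rem}

\section{A first application to Witt ideals}

\begin{proof}[Proof of Theorem \ref{D}]
Put $d=\dim Y$, $I=I_D$ and $\cN_n=W_n\cO_Y(-D)\subseteq W_nI$. Fix $j<\nu(D)$, and let $1\leq s<n$. In this proof, $F$ denotes the Frobenius endomorphism of the Witt vectors.

By Ekedahl's duality (\cite{Eke84}, see \cite[Remark 2.2.2]{Bau25}), the sheaf $W_n\omega_Y$ is dualizing. The injection $\up^s\colon W_{n-s}\cO_Y\to W_n\cO_Y$, whose image is $p^sW_n\cO_Y$, is dual to $R^s\colon W_n\omega_Y\to W_{n-s}\omega_Y$. Hence $H^j(Y,\cN_n/p^s)$ is dual to
\[ H^{d-j}\big(Y,\ \Fil^{n-s}W_n\omega_Y\otimes[\cO_Y(D)]\big). \]
Since $d-j>d-\nu(D)$, Theorem \ref{main} shows that these groups are killed by some $p^e$ independent of $s$ and $n$.

We have $\cN_n\cap p^sW_nI=p^s\cN_n$, because $x^{p^s}\in I^{p^{s+t}}$ implies $x\in I^{p^t}$ by normality. So $\cN_n/p^s$ is a subsheaf of $W_nI/p^s$. For a local section $x=(x_0,\dots,x_{n-1})$ of $W_nI$, we have
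\[ F^sx\equiv\sum_{t<s}V^t[x_t^{p^s}]\pmod{p^sW_nI}, \]
and the sum lies in $\cN_n$. Thus $F^s\colon W_nI\to W_nI/p^s$ factors through $\cN_n/p^s$. It follows that
\[ p^eF^sH^j(Y,W_nI)\subseteq\up^sH^j(Y,W_{n-s}I). \]
These are modules of finite length over the Witt ring of the ground field, so we may pass to the limit in $n$. For $M=H^j(Y,WI)=\varprojlim_nH^j(Y,W_nI)$, we get $p^eF^sM\subseteq p^sM$ for all $s$.

The $p$-power torsion of $M$ is killed by some $p^{e'}$ \cite[Lemma 3.2.8]{Bau25}. Let $x\in M$, and write $p^eF^sx=p^sy=F^sV^sy$. Then $p^ex-V^sy$ is killed by $F^s$, hence by $p^s$, hence by $p^{e'}$. So $p^{e+e'}x\in V^sM$, and it maps to zero in $H^j(Y,W_sI)$. As $s$ is arbitrary, $p^{e+e'}M=0$.

Finally, $M[1/p]$ is the part of slope less than $1$ of the compactly supported rigid cohomology of $Y\setminus D$ in degree $j$ \cite[Theorem 1.1]{BBE07}. This gives the last assertion.
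\end{proof}

\end{document}
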